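# Nonlinear stability of the energy spectrum of Kelvin-wave turbulence

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the four-wave kinetic equation of L'vov and Nazarenko for Kelvin waves on a quantized vortex. Its $k^{-5/3}$ solution is known to be the only mirror-symmetric power law that carries a constant energy flux. We go beyond power laws and beyond stationary states. We prove that this spectrum is nonlinearly stable under all small, smooth, mirror-symmetric relative perturbations, uniformly in wave number and for all time. Perturbations that vanish as $k\to0$ die out, also in the presence of weak forcing. We show further that no other stationary spectrum, scale invariant or not, stays within a small relative distance of it. Finally, with no smallness assumption, every monotone decaying spectrum fed by a positive source obeys the $5/3$ law up to universal factors. The proofs use no simulation.

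## I. Introduction

Weakly nonlinear waves pass energy from scale to scale through resonances, and wave turbulence theory describes this transfer by a kinetic equation [1]. Such equations often have power-law solutions that carry a constant flux. A power law is observable only if the equation selects it among spectra of general shape and restores it after a disturbance.

This question matters for superfluids near zero temperature, where Kelvin waves on vortex lines are thought to carry energy down to the scale of sound emission. We answer it, for small disturbances, in the theory of L'vov and Nazarenko (LN) [2].

### A. Physical background

Kelvin waves have frequency $\omega_k=\kappa\Lambda k^2/4\pi$, where $\kappa$ is the circulation quantum and $\Lambda$ is a large logarithm. In the LN theory the wave action obeys [2,3]

$$
\partial_t n_k=\frac{\pi}{12}\int \mathcal W^2\,\big[\mathcal R^k_{123}-3\mathcal R^1_{k23}\big]\,dk_1dk_2dk_3,\qquad \mathcal W=-\frac{3\Psi\,kk_1k_2k_3}{4\pi\sqrt2},\tag{1}
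$$

$$
\mathcal R^k_{123}=n_kn_1n_2n_3\Big(\frac1{n_k}-\sum_i\frac1{n_i}\Big)\,\delta\Big(k-\sum_ik_i\Big)\,\delta\Big(\omega_k-\sum_i\omega_i\Big).
$$

The parameter $\Psi$ is set by the long waves. The energy spectrum is $E=\omega_k(n_k+n_{-k})$, and the LN solution with flux $\epsilon_0$ is

$$
E_{\rm LN}=C_{\rm LN}\,\Lambda\kappa\,\epsilon_0^{1/3}\Psi^{-2/3}k^{-5/3}.\tag{2}
$$

### B. Earlier work and the open question

Boué, Dasgupta, Laurie, L'vov, Nazarenko and Procaccia [3] proved that (2) solves (1). By numerical integration they found that it is the only constant-flux power law and that $C_{\rm LN}\approx0.304$. The evidence that it attracts other spectra comes from simulations [3,4]. We know of no proof of its nonlinear stability, or of its uniqueness outside the class of power laws. Neither property is automatic: coagulation equations can have constant-flux solutions that are not power laws [5].

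Balk and Zakharov [6] reduced the linear stability of a cascade to the properties of a Mellin function, and we use their function. The closest nonlinear results concern the inverse cascade of the cubic Schrödinger equation. Collot, Dietert and Germain [7] proved its stability as a stationary state, and Wang [8] treated the evolution.

Those results do not apply here. Equation (1) describes a direct cascade, and its linearization is a singular operator of order $7/6$. Also, the perturbations in [8] approach constants at a power rate at both ends of the spectrum, and the proof uses a numerically located root. Our stability bound requires neither.

### C. Scope and caveats

We take Eq. (1) as given, with $\Psi$ fixed and an unbounded inertial range. Kozik and Svistunov have recently argued that the vertex behind it [9] arises from a core cutoff that breaks tilt symmetry, and that a symmetric cutoff restores their $k^{-7/5}$ law [10]. Our results do not decide which equation describes helium.

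As in [3], we assume $n_k=n_{-k}$, and we claim nothing without this symmetry. The small constants $\delta$ and $\eta$ below are not computed.

## II. Energy flux and main results

Up to permutation, the resonant triples are $(q_1,q_2,-q_3)\,k$, with

$$
q_1=\frac{1+u}{D},\quad q_2=\frac{u(1+u)}{D},\quad q_3=\frac uD,\qquad D=1+u+u^2,\quad 0<u\le1 .\tag{3}
$$

The numbers $q_1,q_2,-q_3$ are the roots of $r^3-r^2+P$, where $P=q_1q_2q_3$. The delta functions $\delta(1-\sum r_i)\,\delta(1-\sum r_i^2)$ give the measure $3\,du/D$. Put

$$
w_i=q_i^2,\quad p_i=q_i^{11/3},\quad \ell_i=-\ln q_i,\quad a=1-\sum p_i,\quad \rho=P^{-5/3}/D .
$$

Then $\sum w_i=1$, and

$$
\rho\asymp u^{-10/3},\qquad \ell_1,\,w_2,\,w_3,\,a\asymp u^2,\qquad \ell_{2,3}=\ln(1/u)+O(u),\qquad \rho\,du\asymp\ell_1^{-13/6}d\ell_1 .\tag{4}
$$

Here $\lesssim$ and $\asymp$ hide universal constants.

Write $E=E_{\rm LN}\,\varphi(y)$ with $y=\ln k$. For any function $f$, let $f_i=f(y-\ell_i)$. Define

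$$
\mathcal T=\varphi_1\varphi_2\varphi_3-\varphi\,(p_1\varphi_2\varphi_3+p_2\varphi_1\varphi_3+p_3\varphi_1\varphi_2).\tag{5}
$$

We multiply (1) by $\omega_kG(y)$, integrate and symmetrize. In suitable units of time this gives

$$
\frac d{dt}\int e^{-2y/3}\varphi\, G\,dy=\frac1J\iint\rho\,\mathcal T\,\Delta G\,du\,dy,\tag{6}
$$

where $\Delta G=\sum w_i(G-G_i)$ and $J=\int_0^1\rho\,a\sum w_i\ell_i\,du$. The right side equals $\int\epsilon\, G'\,dy$, where $\epsilon$ is the flux in units of $\epsilon_0$. Adding a steady source $\Pi'(y)$, we obtain

$$
e^{-2y/3}\partial_t\varphi+\partial_y\epsilon[\varphi]=\Pi',\qquad 
\epsilon[\varphi](Y)=\frac1J\int_0^1du\,\rho\sum_iw_i\int_Y^{Y+\ell_i}\mathcal T\,dy .\tag{7}
$$

The normalization $\epsilon[1]=1$ corresponds to $C_{\rm LN}=(8/9\pi^2J)^{1/3}$, the constant evaluated in [3].

Let $|f|_{\nu,Y}$ be the Sobolev norm $H^\nu$ on $(Y-1,Y+1)$, and let $\|f\|_{U^\nu}=\sup_Y|f|_{\nu,Y}$. We write $U=U^{7/12}$. This norm controls $\sup|f|$, and it is finite for every bounded Lipschitz function. For $\varphi\in U$, the flux is defined by the weak form (6).

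**Theorem 1 (monotone spectra).** Let $E(k)$ be nonincreasing and tend to zero as $k\to\infty$. Suppose that $\epsilon\le1$ everywhere and $\epsilon=1$ for $y\ge y_f$. Then $c\le\varphi\le C$ for $y\ge y_f$, with universal constants $c,C>0$.

**Theorem 2 (uniqueness).** There is $\delta>0$ with the following properties.

(a) If $\|\Pi-1\|_{C^1}$ is small enough, exactly one $\varphi_*\in U$ satisfies $\epsilon[\varphi_*]=\Pi$ and $\sup|\varphi_*-1|\le\delta$.

(b) A positive $\varphi\in U$ with constant flux and $\sup\varphi\le(1+\delta)\inf\varphi$ is constant.

(c) Let $0\le\varphi\in U$ have flux $1$ for large $y$, and let $\limsup\varphi\le(1+\delta)\liminf\varphi$ as $y\to\infty$. Then $\varphi\to1$ as $y\to\infty$.

Part (c) recovers the exact prefactor of (2) with no restriction on the strength of the forcing.

**Theorem 3 (stability and relaxation).** Let $d=\|\varphi_{\rm in}-1\|_{C^2}+\|\Pi-1\|_{C^2}$ be small enough. Then (7) has a global solution with initial value $\varphi_{\rm in}$, unique in the class defined in Sec. V, and

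$$\sup_{t\ge0}\|\varphi(t)-1\|_U\lesssim d .$$

If $\varphi_{\rm in}$ and $\Pi$ tend to $1$ as $y\to-\infty$, then $\|\varphi(t)-\varphi_*\|_U\to0$ as $t\to\infty$. If both equal $1$ for $y\le0$, then $\|\varphi(t)-\varphi_*\|_U\lesssim d\,t^{-\eta}$ with a universal $\eta>0$.

Without forcing, $\varphi_*=1$, so $E/E_{\rm LN}\to1$ uniformly in $k$.

## III. Linear response of the flux

A perturbation $e^{sy}$ of $\varphi=1$ changes the flux by $F(s)e^{sy}$, where

$$
sF(s)=\frac1J\int_0^1\rho\,\Big[\sum(a+p_i)q_i^s-(1-a)\Big]\Big[\sum w_iq_i^{-s}-1\Big]du .\tag{8}
$$

For $|{\rm Re}\,s|\le1/3$, both brackets are $O(\min(1,|s|u^2)+u^{5/3})$. Thus $F$ is analytic in this strip, $|sF|\lesssim(1+|s|)^{7/6}$, and $F(0)=3$.

**Lemma.** There is $\sigma\in(0,1/8)$ such that

$$
|F(s)|\asymp(1+|s|)^{1/6}\ \text{ for }|{\rm Re}\,s|\le2\sigma,\qquad {\rm Re}\,sF(s)\gtrsim(1+|s|)^{7/6}\ \text{ for }{\rm Re}\,s=\sigma .
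$$

The proof occupies this section. Its main step is the positivity of $Q(\tau)=J\,{\rm Re}[i\tau F(i\tau)]$. All decimal constants come from elementary functions and can be checked by hand.

### A. The response kernel

With $X(z)=1-\cos\tau z$, Eq. (8) gives

$$
Q=\int_0^1\rho\Big[\sum_i\alpha_iX(\ell_i)-\sum_{i<j}c_{ij}X(\ell_i-\ell_j)\Big]du,\tag{9}
$$

$$
\alpha_i=a(1-w_i)+w_i+p_i,\qquad c_{ij}=a(w_i+w_j)+p_iw_j+p_jw_i .
$$

The ratio $b=a/P$ is nearly constant. Indeed, Newton's identities show that $\sum q_i^x$ equals $1-3P+2q_3^3$, $1-4P$ and $1-5P+2q_3^5$ at $x=3,4,5$. This sum is convex in $x$. Since $q_3^3\le P/4$ and $q_3^5\le P/36$,

$$
3.5\le b\le\tfrac{11}3+\tfrac1{54}<3.69 .\tag{10}
$$

We now change variables in each term of (9) to the argument $z$ of $X$. For a signed root $r$ we have $P=r^2(1-r)$ and $du/D=|dr|/\sqrt{(1-r)(1+3r)}$. For a pair of roots with signed ratio $r\in(-1,1)$, the root of larger modulus is $q=(1+r)/D(r)$, and $du/D=|dr|/D(r)$. Hence, with $v=e^{-z}$,

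$$
Q=\int_0^\infty KX\,dz,\qquad K=v^{-1/3}\big[\Phi(v)+\Phi(-v)\mathbf 1_{v<1/3}-\Gamma(v)-\Gamma(-v)\big],\tag{11}
$$

$$
\Phi(r)=\frac{b(1-r)^2(1+r)+1+|r|^{5/3}}{(1-r)^{13/6}(1+3r)^{1/2}},\qquad
\Gamma(r)=(1+r)^{2/3}\Big[b\,\frac{1+r^2}{D(r)}+q^{5/3}\big(1+|r|^{5/3}\big)\Big].
$$

In each term, $b$ is evaluated on the corresponding quartet.

The four terms diverge separately as $z\to\infty$, so we first restrict to $u>u_0$. Their densities then end within $O(u_0)$ of $\ln(1/u_0)$, where they have size $O(u_0^{-1/3})$. The mismatch is $O(u_0^{2/3})$ and vanishes as $u_0\to0$.

The kernel $K$ is negative just below $z=\ln3$, so the sign of $Q$ is not evident.

### B. Distant scales

We show that $K\ge0$ for $z>\ln3$. For $j=2,3$, put $\lambda_j=q_j/q_1$ and

$$
f_j(u)=u^2\rho\,c_{1j}=(1+\lambda_j^2)\,aP^{-2/3}+(1+\lambda_j^{5/3})\,P^{-2/3}q_1^{5/3}q_j^2 .
$$

We claim that $u^{2/3}f_2$ and $uf_3$ increase with $u$. The quantities $\lambda_j$, $P$ and $u^2/P$ all increase.

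Differentiating the cubic shows that $da/dP$ is $11/3$ times the second divided difference of $h(r)={\rm sgn}(r)|r|^{8/3}$ at the three roots. By the Hermite–Genocchi formula, this difference is an average of $h''/2$ over points of $[-1,1]$ with mean $1/3$. On that interval $h''/2\ge\frac{20}9(r-\frac4{27})$. Therefore $da/dP\ge1100/729>b/3$, so $aP^{-1/3}$ increases.

It follows that $u^{2/3}aP^{-2/3}=(u^2/P)^{1/3}aP^{-1/3}$ increases, which settles the first terms. The second terms increase because

$$
u^{2/3}P^{-2/3}q_1^{5/3}q_2^2=q_2^{4/3}(1+u)D^{-1/3},\qquad uP^{-2/3}q_1^{5/3}q_3^2=q_3^{5/3}(1+u)^{1/3}.
$$

This proves the claim.

Next, $1-p_1\ge a$ gives $\alpha_j-c_{1j}\ge a(1-w_1-w_j)\ge0$. Fix $v<1/3$, and choose $u$ and $u'$ with $q_j(u)=\lambda_j(u')=v$. The negative density from the pair $(1,j)$ is $f_j(u')/v$. The positive density from $\alpha_j$ is at least $m_jf_j(u)/v$, where

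$$
m_2=\frac{(1+u)^2}{1+2u}\ge\Big(1+\frac{u^2}{1+u}\Big)^{2/3}=\Big(\frac u{u'}\Big)^{2/3},\qquad m_3=\frac1{1-u^2}\ge1+u^2=\frac u{u'} .
$$

Since $u'\le u$, the claim shows that the positive density dominates for both values of $j$. Hence $K\ge0$.

### C. Nearby scales

Let $1/4\le v<1$. We first bound the negative terms. With $\gamma=v/(1+v^2)$, concavity gives

$$
\frac{(1+v)^{2/3}}{1+\gamma}+\frac{(1-v)^{2/3}}{1-\gamma}\le\frac{2(1-\gamma v)^{2/3}}{1-\gamma^2}=\frac{2(1+v^2)^{4/3}}{1+v^2+v^4}\le2.06 .
$$

The last step uses $(1+x)^{4/3}\le1+\frac43x+\frac29x^2\le1.03(1+x+x^2)$.

For $r=\pm v$ we have $|r|/D(r)\ge4/21$, so Hölder's inequality gives

$$
q^{5/3}(1+|r|^{5/3})\le2^{1/6}\big(1-r^2/D(r)^2\big)^{5/6}\le1.089 .
$$

Together with (10) and $(1+v)^{2/3}+(1-v)^{2/3}\le2$, these bounds yield

$$
\Gamma(v)+\Gamma(-v)\le3.69\times2.06+2.178<9.8 .\tag{12}
$$

For the positive terms, $(1+v)^2\ge\frac89(1+3v)$ gives

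$$
\Phi(v)\ge3.29\,(1-v)^{-1/6}+\mu(v)\,(1-v)^{-13/6},\qquad \mu=\frac{1+v^{5/3}}{\sqrt{1+3v}} .
$$

We need two bounds on $\mu$. First, $\mu\ge0.81$ for $v\ge1/4$. Indeed, the convex function $1+v^{5/3}-0.81\sqrt{1+3v}$ has value above $0.015$ and slope in $(0,0.09)$ at $v=0.4$. Second, $\mu\ge\sqrt v$ for $v\ge0.6$. There $(1+v^{5/3})^2\ge4v^{5/3}\ge v(1+3v)$.

*The range $z\le1/2$.* From $1-v\le ze^{-z/2+z^2/24}$ we get

$$
K\ge v^{1/6}(1-v)^{-13/6}-7.1\ge z^{-13/6}e^{5z/6}-7.1\ge1.54\,z^{-2}-7.1 .\tag{13}
$$

The last step uses $e^{5z}/z\ge5e$.

*The range $1/2\le z\le4/3$.* Apart from the term $\Phi(-v)$, the kernel is at least $-R$, where

$$
R(z)=e^{z/3}\big[9.8-3.29(1-v)^{-1/6}-0.81(1-v)^{-13/6}\big].
$$

With $n=v/(1-v)\ge1/3$,

$$
\big(e^{z/3}(1-v)^{-m}\big)''=e^{z/3}(1-v)^{-m}\big[(\tfrac13-mn)^2+mn(1+n)\big].
$$

So $R$ is concave, because $0.81(4/3)^{13/6}\cdot\frac{13}6\cdot\frac49>9.8/9$. At $z=0.9$ one finds $R=4.997\ldots$ and $R'=7.246\ldots$ The tangent line then gives $R\le7.25z-1.5$ on this range.

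The function $\Phi(-v)\sqrt{1-3v}$, with $b$ replaced by $3.5$, decreases in $v$ and equals $2.846\ldots$ at $v=1/3$. Also $1-3v\le z-\ln3$. Therefore $v^{-1/3}\Phi(-v)\ge4.1\,(z-\ln3)^{-1/2}$ for $z>\ln3$.

Combining these estimates with Sec. III B gives $K\ge K_0+K_1$ for all $z>0$, where

$$
K_0=(1.54z^{-2}-7.1)_+,\qquad
K_1=-(7.25z-1.5)\mathbf 1_{[0.46,\,4/3]}+\frac{4.1}{\sqrt{z-\ln3}}\mathbf 1_{(\ln3,\,4/3]} .
$$

### D. Positivity

On its support, $K_1$ is negative below $\ln3$ and positive above it. Direct integration gives

$$
\int_{5/8}^{4/3}K_1=3.9727\ldots-3.9659\ldots>0,\qquad \int_{5/8}^{4/3}z^2K_1<1.14,
$$

$$
\int_{0.46}^{5/8}z^2|K_1|<0.123,\qquad \int_{0.46}^{\ln3}|K_1|<2.66,\qquad \int z^2K_0>0.478,\qquad \int z^4K_0<0.0208 .
$$

Since $\sin x\ge-0.22x$ for $x\ge0$, the function $X+0.11\tau^2z^2$ is nonnegative and increases with $z$. Its integral against $K_1$ over $[5/8,4/3]$ is therefore nonnegative. On $[0.46,5/8]$ we use $X\le\tau^2z^2/2$. Hence

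$$
\int K_1X\ge-(0.11\times1.14+0.0615)\,\tau^2>-0.19\,\tau^2 .
$$

For $|\tau|\le6$, the bound $X\ge\tau^2z^2/2-\tau^4z^4/24$ gives $\int K_0X\ge0.207\tau^2$. Thus $Q\ge0.017\tau^2$ in this range.

The substitution $z\to z/|\tau|$ shows that $|\tau|^{-1}\int K_0X$ increases with $|\tau|$. For $|\tau|\ge6$ we therefore have $Q\ge1.24|\tau|-2\times2.66$. Altogether,

$$
Q(\tau)\ge\min\big(\tau^2/60,\ |\tau|/10\big).\tag{14}
$$

The $z^{-13/6}$ singularity in (13) improves this to $Q\gtrsim|\tau|^{7/6}$ for large $|\tau|$.

To finish, choose $\tau_0>0$ so that $|F|\ge1$ and ${\rm Re}\,(sF)'\ge1$ for $|s|\le2\tau_0$. For $|\tau|\le\tau_0$ and small $\sigma$, Eq. (14) then gives ${\rm Re}\,sF\ge\sigma$ at $s=\sigma+i\tau$.

For $|\tau|\ge\tau_0$ we have $Q\gtrsim(1+|\tau|)^{7/6}$. By Cauchy's estimate, moving a distance $2\sigma$ off the imaginary axis changes $sF$ by $O(\sigma(1+|\tau|)^{7/6})$. Taking $\sigma$ small proves the Lemma. ∎

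## IV. Stationary spectra

### A. Monotone spectra

Here we adapt to (7) an idea used for coagulation [5], namely that a flux with a positive integrand bounds the spectrum. Let $\theta=e^{-5y/3}\varphi$, which is proportional to $E$. With $\{i,j,l\}=\{1,2,3\}$,

$$
\mathcal T=\sum_i\varphi_j\varphi_l\,(w_i\varphi_i-p_i\varphi)=e^{5y}P^{5/3}\sum_iw_i\,\theta_j\theta_l\,(\theta_i-\theta).\tag{15}
$$

Every term is nonnegative when $\theta$ is nonincreasing.

*Upper bound.* In (7), keep only $u\ge1/2$ and the term with $\ell_3>1$. In (15), keep only $i=1$. Then $\ell_1\ge\ell_*=\ln(7/6)$ and $\theta_2\theta_3(\theta_1-\theta)\ge(\theta_1^3-\theta^3)/3$. Hence

$$
\int_Y^{Y+1}\big[\theta^3(y-\ell_*)-\theta^3(y)\big]dy\lesssim e^{-5Y}\epsilon(Y)\le e^{-5Y}.
$$

Summing over $Y,Y+1,\dots$ gives $\ell_*\theta^3(Y)\lesssim e^{-5Y}$. Thus $\varphi\le C$ everywhere.

*Lower bound.* Translate so that the point considered is $y=0$, and put $\xi=\varphi(0)$. Monotonicity gives $\varphi\le\xi e^{5y/3}$ for $y\ge0$. From (15), $\mathcal T\le C^2(\varphi_1-p_1\varphi)$.

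Average (7) over $1\le Y\le2$. This integrates $\mathcal T$ against the weight $m(y)=\sum w_i\,\big|[y-\ell_i,y]\cap[1,2]\big|$, which is supported in $[1,2+\ell_3]$. It satisfies $\int m\lesssim u^2(1+\ell_3)$ and $\int|m'|\lesssim u^2$. Therefore

$$
\int(\varphi_1-p_1\varphi)\,m\,dy=\int\varphi\,\big[m(y+\ell_1)-p_1m(y)\big]dy\lesssim u^4(1+\ell_3)\sup_{[0,\,2+\ell_3]}\varphi .
$$

The supremum is $\lesssim\min(1,\xi u^{-5/3})\le\xi^{1/2}u^{-5/6}$. So

$$1\lesssim\xi^{1/2}\int_0^1u^{-1/6}(1+\ell_3)\,du\lesssim\xi^{1/2},$$

which proves Theorem 1. ∎

### B. Bounds on the nonlinear flux

Define $\|f\|_{V^\nu}=\|e^{-\sigma y}f\|_{H^\nu(\mathbb R)}$ and $V=V^{7/12}$. For $0\le\nu\le1$, the square of this norm is equivalent to $\sum_ne^{-2\sigma n}|f|_{\nu,n}^2$.

Let $\|\cdot\|_m$ be the norm of $L^2(\rho\,du\,dy)$ on $m\le y\le m+1$. Let $M_m(f)=\sup_{n\le m}|f|_{7/12,n}$. By (5),

$$
\mathcal T=-\varphi_2\varphi_3(\varphi-\varphi_1)+(1-p_1)\varphi\varphi_2\varphi_3-\varphi\varphi_1(p_2\varphi_3+p_3\varphi_2).\tag{16}
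$$

The coefficients of the last two terms are $O(u^2)$, and $\int\rho u^4du<\infty$. By (4), $\|\varphi-\varphi_1\|_m$ is a local $H^{7/12}$ seminorm. Hence $\|\mathcal T\|_m\lesssim M_m(\varphi)^3$, and the same argument applies to three different factors.

Now let $G'$ be supported in $(n-1,n+1)$, with $\|G'\|_{H^{-5/12}}\le1$. Then $G$, normalized by $G(-\infty)=0$, is bounded in $U$, and $\Delta G=0$ for $y<n-1$. On a cell $m\ge n+2$, $\Delta G$ is $O(u^2)$ and vanishes unless $u\lesssim e^{n-m}$. Thus $\|\Delta G\|_m\lesssim e^{-5(m-n)/6}$.

Write $\epsilon(f,g,h)$ for the symmetric trilinear form of the flux. The Cauchy–Schwarz inequality in (6) and duality give

$$
|\epsilon(f,g,h)|_{5/12,n}\lesssim\sum_{m\ge n-1}e^{-5(m-n)/6}M_m(f)M_m(g)M_m(h).\tag{17}
$$

Since $0<\sigma<5/6$, Young's inequality for sequences yields

$$
\|\epsilon(f,g,h)\|_{U^{5/12}}\lesssim\|f\|_U\|g\|_U\|h\|_U,\qquad
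\|\epsilon(f,g,h)\|_{V^{5/12}}\lesssim\|f\|_U\|g\|_U\|h\|_V .\tag{18}
$$

For a fixed smooth $G$, small $u$ and distant cells contribute uniformly little to (6). So if the arguments stay bounded in $U$ and converge locally uniformly, their fluxes converge as distributions.

By the Lemma, the Fourier multipliers $F$ and $F^{-1}$ are bounded between $H^{7/12}$ and $H^{5/12}$ with either weight $e^{\pm2\sigma y}$. They therefore couple unit cells with strength $O(e^{-2\sigma|n-m|})$. Summing over cells extends them, consistently, to isomorphisms $U\leftrightarrow U^{5/12}$ and $V\leftrightarrow V^{5/12}$. By the continuity just noted, $Ff=3\epsilon(1,1,f)$ on $U$.

### C. Uniqueness

By the inverse function theorem, $\epsilon$ maps a small ball around $1$ in $U$ onto a neighborhood of $1$ in $U^{5/12}$. On this ball,

$$
\|\varphi-\tilde\varphi\|_U\lesssim\|\epsilon[\varphi]-\epsilon[\tilde\varphi]\|_{U^{5/12}} .\tag{19}
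$$

This constructs $\varphi_*$. It remains to show that closeness in amplitude alone places a stationary spectrum in the ball.

Let $\epsilon[\varphi]=\Pi$ and $\psi=\varphi-1$, with $\sup|\psi|\le\delta$ and $S=\|\psi\|_U<\infty$. Take $G=\zeta^2\psi$, where the smooth cutoff $\zeta$ equals $1$ on $(Y-2,Y+2)$. Since $\epsilon[1]$ is constant,

$$
\iint\rho\,(\mathcal T-a)\,\Delta G=-J\int\Pi'G=O(\delta\|\Pi'\|_\infty).
$$

By (16), $\mathcal T-a=-\varphi_2\varphi_3(\psi-\psi_1)+O(\delta u^2)$, and $\|\mathcal T-a\|_m\lesssim S$. Also $\Delta G-w_1\zeta^2(\psi-\psi_1)$ has norm $O(\delta e^{-5|m-Y|/6})$ on cell $m$. It follows that

$$
\iint\rho\,\zeta^2(\psi-\psi_1)^2\lesssim\delta\,(S+\|\Pi'\|_\infty).
$$

Taking the supremum over $Y$ gives $S^2\lesssim\delta^2+\delta(S+\|\Pi'\|_\infty)$. Hence $S\lesssim\delta+\|\Pi'\|_\infty$, and (a) follows from (19).

For (b), divide $\varphi$ by its infimum. The last estimate puts the result in the ball. The constant function with the same flux also lies there, so the two coincide by (19).

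For (c), any sequence of translates $\varphi(\cdot+Y_n)$ with $Y_n\to\infty$ has a locally uniformly convergent subsequence. Its limit lies in $U$, has flux $1$ and satisfies the hypothesis of (b). It therefore equals $1$. This proves Theorem 2. ∎

## V. Relaxation to the stationary spectrum

Write $\varphi=\varphi_{\rm in}+\chi$. Equation (7) becomes

$$
e^{-2y/3}\partial_t\chi+\partial_yZ=0,\qquad Z=F\chi+g_0+g,\qquad\chi(0)=0,\tag{20}
$$

where

$$
g_0=\epsilon[\varphi_{\rm in}]-\Pi,\qquad g=g[\chi]=\epsilon[\varphi_{\rm in}+\chi]-\epsilon[\varphi_{\rm in}]-F\chi .
$$

Thus $Z=\epsilon[\varphi]-\Pi$. Translation invariance gives $g_0'=3\epsilon(\varphi_{\rm in},\varphi_{\rm in},\varphi_{\rm in}')-\Pi'$, so $\|g_0\|_{U^1}\lesssim d$ by (18).

With $\dot f=t\,\partial_tf$, define

$$
N_T[f]^2=T^{-1-3\sigma}\int_0^T\big(\|f\|_{V^\nu}^2+\|\dot f\|_{V^\nu}^2\big)dt,\qquad
[\![f]\!]=\sup_{T>0}\big(N_T[f]+\|f(T)\|_{U^\nu}\big).
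$$

We take $\nu=7/12$ for $\chi$ and $\nu=5/12$ for $g$. The uniqueness class in Theorem 3 consists of the solutions with $[\![\chi]\!]$ below a fixed small constant.

The rescaling $f(t,y)\to f(Tt,\,y-\frac32\ln T)$ preserves the form of (20) and the norm $[\![\cdot]\!]$, and it turns $N_T$ into $N_1$. It therefore suffices to prove estimates at $T=1$.

### A. The linear problem

First regard $g$ as given. Let $\mathcal H=L^2(e^{-(2/3+2\sigma)y}dy)$, and test (20) against functions multiplied by $e^{-2\sigma y}$. By Plancherel's theorem and the Lemma, the form $\int(\partial_yF\chi)\,\tilde\chi\,e^{-2\sigma y}dy$ is bounded and coercive on $V$.

We use Lions' theorem [11]. Let a Hilbert space $\mathcal V$ be densely and continuously embedded in $\mathcal H$. Let a bounded form on $\mathcal V$ be coercive after adding a multiple of $\|\cdot\|_{\mathcal H}^2$. Then the associated evolution, with initial value in $\mathcal H$ and source in $L^2(0,T;\mathcal V')$, has a unique solution in $L^2(0,T;\mathcal V)\cap C([0,T];\mathcal H)$, and the energy identity holds. We apply this with $\mathcal V=V\cap\mathcal H$.

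Pair $g_0'$ with the $V$ norm on $y>0$ and with the $\mathcal H$ norm on $y<0$. The cost is

$$
\mathcal D^2=\int|g_0'|^2\min\big(e^{-2\sigma y},\,e^{(2/3-2\sigma)y}\big)\,dy\lesssim d^2 .
$$

The energy identity then gives

$$\sup_{t\le1}\|\chi\|_{\mathcal H}+\|\chi\|_{L^2(0,1;V)}\lesssim\mathcal D+N_1[g].$$

The function $\dot\chi$ solves the same problem with $g$ replaced by $\dot g+g+F\chi$. This is justified by applying the preceding estimate to $[\chi(\lambda t)-\chi(t)]/(\lambda-1)$ and letting $\lambda\to1$. Hence

$$
N_1[\chi]+\|\partial_t\chi(1)\|_{\mathcal H}\lesssim\mathcal D+N_1[g].\tag{21}
$$

These weighted norms give no uniform control at large $y$. We recover it from the flux. By (20),

$$
\int|\partial_yZ(1)|^2e^{(2/3-2\sigma)y}dy=\|\partial_t\chi(1)\|^2_{\mathcal H}.
$$

The weight grows with $y$, so $\partial_yZ(1)$ is both integrable and square integrable on $y>0$. The behavior of $Z(1)$ there is thus controlled by its values near $y=0$.

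On $y\le2$, the $V^\nu$ norms control the local norms. Sobolev's inequality in time bounds $\|\chi(1)\|_V$ by $N_1[\chi]$ and $\|g(1)\|_{V^{5/12}}$ by $N_1[g]$. Consequently

$$
\|Z(1)\|_{U^{5/12}}\lesssim\sup_{Y\le1}|g_0|_{5/12,Y}+\mathcal D+N_1[g].\tag{22}
$$

Now $\chi(1)=F^{-1}(Z-g_0-g)(1)$. Combining (21) and (22) and rescaling gives

$$
[\![\chi]\!]\lesssim\|g_0\|_{U^1}+[\![g]\!].\tag{23}
$$

### B. The nonlinear problem

Every term of $g[\chi]$ contains one factor $\chi$ and a second factor equal to $\chi$ or $\varphi_{\rm in}-1$. In (18), we measure the factor that carries the time derivative in $V$ and the other factors in $U$. For small arguments this gives

$$
[\![g[\chi]-g[\tilde\chi]]\!]\lesssim\big(d+[\![\chi]\!]+[\![\tilde\chi]\!]\big)\,[\![\chi-\tilde\chi]\!].
$$

By (23), the map from $\chi$ to the solution of (20) with $g=g[\chi]$ is a contraction on a small ball. Its fixed point satisfies $[\![\chi]\!]\lesssim d$. This proves existence, uniqueness and the uniform bound. In particular, $\varphi$ stays positive.

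### C. Long times

For the solution, (18) also gives $N_1[g]\lesssim d\,N_1[\chi]$. By (21), $N_1[g]\lesssim\mathcal D$ for small $d$. Rescale (22) to time $T$ and use (19). With $Y_T=-\frac32\ln T$, we obtain

$$
\|\varphi(T)-\varphi_*\|_U\lesssim\sup_{Y\le Y_T+1}|g_0|_{5/12,Y}+\Big(\int|g_0'(y+Y_T)|^2\min\big(e^{-2\sigma y},e^{(2/3-2\sigma)y}\big)dy\Big)^{1/2}.\tag{24}
$$

Suppose that $\varphi_{\rm in}$ and $\Pi$ tend to $1$ as $y\to-\infty$. Interpolation with the $C^2$ bound shows that the local $H^{7/12}$ norms of their first derivatives tend to zero there. By (17), $|g_0|_{1,Y}\to0$ as $Y\to-\infty$. The right side of (24) then vanishes as $T\to\infty$, by dominated convergence.

If $\varphi_{\rm in}=\Pi=1$ for $y\le0$, then (17) gives $|g_0|_{1,Y}\lesssim d\,e^{5Y/6}$ for $Y\le0$. The right side of (24) is then $O(d\,T^{-3\sigma/2})$. This proves Theorem 3 with $\eta=3\sigma/2$. ∎

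## VI. Conclusion

Within the mirror-symmetric LN equation, the spectrum (2) is nonlinearly stable, and it attracts nearby spectra that carry the same flux at large scales. It is also locally unique among stationary spectra of arbitrary shape. This extends the uniqueness found in [3] beyond power laws and proves, for small disturbances, the attraction that simulations had suggested. For monotone spectra, the exponent $5/3$ holds with no closeness assumption.

Two questions remain open. We have not excluded stationary spectra that oscillate about (2) with large amplitude, and we have not determined the optimal relaxation exponent.
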